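\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\cH{\mathcal H}\def\cI{\mathcal I}\def\cA{\mathcal A}
\def\l{\lambda}\def\wt{\widetilde}\def\ve{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{Four spectra determine a generic potential of the vector-valued Sturm--Liouville problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent For every $N\ge3$, a Baire generic Hermitian $N\times N$ potential with prescribed mean is determined by four spectra with a common condition at the right end. Three such spectra never suffice. The least number of spectra that permits stable recovery near the zero potential is $2N$.

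\smallskip\noindent{\bf AMS Classification:} 34A55, 34B24.

\smallskip\noindent{\bf Keywords:} Borg theorem, matrix potentials, generic uniqueness.
\end{abstract}

\section{Introduction and main results}

Let $\cH$ be the real Hilbert space of Hermitian $N\times N$ matrix functions $V\in L^2(0,1)$. We study the inverse problem for the equation
\begin{equation}\label{eq}
-\psi''+V(x)\psi=\l\psi,\qquad x\in(0,1),
\end{equation}
where $\psi$ takes values in $\C^N$. A self-adjoint boundary condition turns \eqref{eq} into an operator with discrete spectrum. By a \emph{spectrum} we mean the list of its eigenvalues with multiplicities. The question is how many spectra are needed to recover $V$.

For $N=1$ Borg \cite{Bo} showed that two spectra suffice, with a common condition at one end. For $N>1$ the problem is well understood if the eigenvalues are supplemented by matrices, namely the residues of the Weyl function. These data determine $V$ (see \cite{Mal}, \cite{Yu}, \cite{CK1}, \cite{CM}). Chelkak and Korotyaev \cite{CK1} found how they can vary when the Dirichlet spectrum is fixed. For their characterization see \cite{CK2}, \cite{MT}, and for stability see \cite{Bon}.

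Much less is known about eigenvalues alone. Yurko \cite{Yu} proved that $N^2+1$ spectra determine $V$. Related results are in \cite{Mal}, \cite{Sh} and \cite{CS}; the last paper needs $N(N+1)/2+1$ spectra for real symmetric potentials. Chabanov \cite{Ch} proposed a recovery of real symmetric potentials from $N+1$ spectra of a special form. In \cite[Sect.~1]{CK2} Chelkak and Korotyaev raised the problem of several spectra and noted that $N^2+1$ of them appear to be too many. Indeed, $V$ consists of $N^2$ real functions, each function costs two scalar spectra, and one spectrum of \eqref{eq} is worth $N$ scalar ones. This count suggests $2N$.

We show that for generic potentials the count fails: the true number does not grow with $N$. Fix one of the following conditions at the right end, together with a Hermitian matrix $\omega$:
\begin{equation}\label{right}
\begin{array}{lll}
\mathrm{(D)}&\psi(1)=0,&\omega=0;\\
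\mathrm{(R)}&\psi'(1)+H\psi(1)=0,\quad H=H^*,\qquad&\omega=-2H.
\end{array}
\end{equation}
Put $\cH_\omega=\{V\in\cH:\int_0^1V\,dx=\omega\}$. At the left end we use the four conditions
\begin{equation}\label{left}
\psi(0)=0,\qquad\psi'(0)=0,\qquad\psi'(0)=h_1\psi(0),\qquad\psi'(0)=h_2\psi(0).
\end{equation}
We write $\wt V\sim V$ if the four corresponding spectra of $\wt V$ and $V$ coincide.

\begin{definition}[\bf Admissible pairs]
A pair of Hermitian matrices $h_1>0$, $h_2$ is admissible if
\begin{itemize}
\item[(a)] $h_1$, $h_2$ and $h_1^{-1}h_2$ have simple eigenvalues;
\item[(b)] no two eigenvectors of $h_1^{-1}h_2$ are orthogonal;
\item[(c)] $U_{11}U_{li}\overline{U_{1i}U_{l1}}\notin\R$ for all $i,l\ge2$, where $U_{li}=w_l^*v_i$ and $v_i$, $w_l$ are unit eigenvectors of $h_1$, $h_2$, in increasing order of the eigenvalues.
\end{itemize}
\end{definition}

\noindent{\it Remark.} For $N\ge3$ almost every pair with $h_1>0$ is admissible, since each requirement excludes a proper analytic set. For (c), take $U$ with a $3\times3$ Fourier block. For (b), the eigenvectors are $h_1^{-1/2}e_i$, where $(e_i)$ may be any orthonormal basis.

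\begin{theorem}[\bf Four spectra]\label{T4}
Let $N\ge3$ and let $(h_1,h_2)$ be admissible. There is a dense $G_\delta$ set $\mathcal G\subset\cH_\omega$ such that if $V\in\mathcal G$, $\wt V\in\cH$ and $\wt V\sim V$, then $\wt V=V$.
\end{theorem}

\noindent{\it Remark.} i) In case (D) the first spectrum is the Dirichlet spectrum of \cite{CK1}. Three more spectra thus single out $V$ in its Dirichlet isospectral set.

\noindent ii) Case (R) covers every prescribed mean $\omega$. The proof needs the mean of $V$ to be matched to the right condition as in \eqref{right}. Nothing is assumed about the mean of $\wt V$.

\noindent iii) Genericity is meant in the sense of Baire, and we do not claim uniqueness for all $V$. The case $N=2$, where five spectra suffice by \cite{Yu}, is not covered.

\medskip
The number four cannot be lowered by any choice of left conditions.

\begin{theorem}[\bf Three spectra]\label{T3}
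Let $N\ge2$. Combine \eqref{right} with any three self-adjoint conditions at $x=0$. Then every $V$ in an open dense subset of $\cH_\omega$ lies on a nonconstant curve in $\cH_\omega$ along which the three spectra are constant.
\end{theorem}

The count $2N$ turns out to be the right answer to a different question. Given $r$ self-adjoint boundary conditions, let $\l_{j,1}\le\l_{j,2}\le\dots$ be the $j$-th spectrum, and put
$$
d(V,\wt V)^2=\sum_{j=1}^r\sum_{n\ge1}|\l_{j,n}(V)-\l_{j,n}(\wt V)|^2\in[0,\infty].
$$

\begin{theorem}[\bf Stability]\label{TS}
(i) There are $2N$ separated self-adjoint boundary conditions and $\ve,C>0$ such that $\|V-\wt V\|_{L^2}\le C\,d(V,\wt V)$ for all $V,\wt V\in\cH$ with $\|V\|_\infty,\|\wt V\|_\infty\le\ve$.

\noindent(ii) Take any $r<2N$ self-adjoint boundary conditions, separated or not, and an integer $\sigma\ge0$. There are $\gamma>0$ and smooth Hermitian potentials $V_M,\wt V_M$, tending to $0$ in $C^\sigma[0,1]$, such that for large $M$
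$$
\|V_M-\wt V_M\|_{L^2}\ge M^{-\sigma-5},\qquad d(V_M,\wt V_M)\le e^{-\gamma M}.
$$
In particular, no H\"older stability estimate holds near $V=0$.
\end{theorem}

Theorem \ref{T4} rests on two observations. First, an eigenvalue of multiplicity $N$ carries $N^2$ conditions rather than $N$, and potentials whose large eigenvalues in the first two spectra all have multiplicity $N$ are dense. For them each further spectrum encodes a whole algebraic curve. Second, splitting one multiple eigenvalue slightly, in a chosen direction, imposes a new condition on all isospectral potentials. A category argument passes these conditions on to the generic potential.

Several tools are classical. Prescribing eigenvalues by a contraction and building flows from products of solutions follow \cite{Bo} and \cite{PT}. Potentials that differ in finitely many spectral data appear in \cite{Ho}, and rigidity from maximal multiplicity appears in \cite{Sh}. The category argument is in the spirit of \cite{Fo}.

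The paper is arranged as follows. Sect.~2 collects facts about the Weyl function. Theorems \ref{T4}, \ref{T3} and \ref{TS} are proved in Sect.~3, 4 and 5, respectively.

\section{Preliminaries}

Let $\chi(x,\l)$ be the matrix solution of \eqref{eq} with $\chi(1)=0$, $\chi'(1)=-I$ in case (D), and $\chi(1)=I$, $\chi'(1)=-H$ in case (R). Put
$$
m(\l)=\chi'(0,\l)\chi(0,\l)^{-1},\qquad\Psi(x,\l)=\chi(x,\l)\chi(0,\l)^{-1}.
$$
A tilde marks objects that belong to $\wt V$, and a dot denotes $\partial/\partial\l$. With $\l=z^2$, define
$$
(s,c)=\Bigl(\frac{\sin z}z,\,-\cos z\Bigr)\ \text{in case (D)},\qquad(s,c)=(\cos z,\,z\sin z)\ \text{in case (R)},
$$
and $f=c/s$. We use the following standard facts for $V\in\cH$ (cf.\ \cite{PT}, \cite{CK1}, \cite{CM}).

\begin{itemize}
\item[(F1)] The matrices $\chi(0,\l)$, $\chi'(0,\l)$ are entire of order $\le\frac12$ in $\l$ and analytic in $V$. They converge locally uniformly in $\l$ when $V$ converges weakly in $L^2$. We have $\chi(0,\l)/s\to I$ and $\chi'(0,\l)/c\to I$ as $\l\to-\infty$, and also on the circles $|z|=\pi(n+\frac14)\to\infty$.

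\item[(F2)] Write a self-adjoint left condition as $\ell\binom{\psi(0)}{\psi'(0)}=0$ with an $N\times2N$ matrix $\ell$. Its eigenvalues are the zeros of $\Delta(\l)=\det\ell\binom{\chi(0,\l)}{\chi'(0,\l)}$. The multiplicity equals both the order of the zero and the dimension of the kernel of this matrix.

\item[(F3)] The function $m$ has only real poles, and $m(\bar\l)^*=m(\l)$. Its derivatives in $\l$ and in the direction $W$ are
$$
\dot m(\l)=\int_0^1\Psi(x,\bar\l)^*\Psi(x,\l)dx,\qquad dm(\l)[W]=-\int_0^1\Psi(x,\bar\l)^*W\Psi(x,\l)dx.
$$

\item[(F4)] For a fixed right condition, $m$ determines $V$ (see \cite{CK1} for (D) and \cite{CM} for both cases).
\end{itemize}
By (F1), (F2) and Hadamard's theorem, $\wt V\sim V$ if and only if the four functions $\Delta$ coincide. Hence the relation $\sim$ is preserved under weak limits.

Each point $\mu_k=(\pi k/2)^2$, $k\ge1$, is a simple zero of exactly one of $s$, $c$. We call $k$ a \emph{Dirichlet index} if $s(\mu_k)=0$ and a \emph{Neumann index} if $c(\mu_k)=0$. For large $k$ define the Hermitian matrices
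$$
\Theta_k(V)=\begin{cases}-2\mu_k\,\chi(0,\mu_k)\chi'(0,\mu_k)^{-1},&k\ \text{a Dirichlet index},\\-2\,m(\mu_k),&k\ \text{a Neumann index}.\end{cases}
$$
We say that $V$ is of \emph{finite type} if $\Theta_k(V)=0$ for all large $k$. Equivalently, every large $\mu_k$ has multiplicity $N$ in the first or the second spectrum of \eqref{left}, according to the type of $k$.

\begin{lemma}\label{tail}
Let $V\in\cH_\omega$ and $\ve>0$. There are $k_0$ and $\eta>0$ with the following property. For every sequence $\theta=(\theta_k)_{k\ge k_0}$ of Hermitian matrices with $\|\theta\|_{\ell^2}\le\eta$ there is $V_\theta\in\cH_\omega$, continuous in $\theta$, such that $\|V_\theta-V\|<\ve$ and $\Theta_k(V_\theta)=\theta_k$ for all $k\ge k_0$.
\end{lemma}

\begin{proof}
Put $\widehat\chi=z\chi$, $\varphi=0$ in case (D), and $\widehat\chi=\chi$, $\varphi=\pi/2$ in case (R). One iteration of the Volterra equation for $\chi$ gives, as $z\to+\infty$,
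\begin{align*}
\widehat\chi(0)&=\sin(z+\varphi)I+\frac1{2z}\int_0^1V\cos(z(1-2x)+\varphi)\,dx+O(z^{-2}),\\
z^{-1}\widehat\chi'(0)&=-\cos(z+\varphi)I-\frac1{2z}\int_0^1V\sin(z(1-2x)+\varphi)\,dx+O(z^{-2}).
\end{align*}
This is uniform on bounded sets of complex potentials with mean $\omega$. The other terms of order $1/z$ are multiples of $\omega$ in case (D) and of $\omega+2H$ in case (R), so they vanish. It follows that
$$
\Theta_k=\int_0^1V\cos\pi kx\,dx+r_k(V),\qquad r_k(V)=O(1/k),
$$
where $r_k$ is analytic in $V$. On a fixed complex ball around $V$, the map $r=(r_k)_{k\ge k_0}$ is therefore bounded in $\ell^2$ by $Ck_0^{-1/2}$. By Cauchy's estimate its Lipschitz constant on a smaller ball is $O(k_0^{-1/2})$.

Look for $V_\theta=V+2\sum_{k\ge k_0}y_k\cos\pi kx$ with Hermitian $y_k$. The equations become
$$
y_k=\theta_k-\int_0^1V\cos\pi kx\,dx-r_k(V_\theta).
$$
For large $k_0$ and small $\eta$, the right side is a contraction of a prescribed small ball in $\ell^2$.
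\end{proof}

Potentials vanishing near $x=1$ are dense in $\cH_\omega$. At such potentials, finitely many values of $m$ can be varied freely.

\begin{lemma}\label{subm}
Let $V\in\cH_\omega$ vanish near $x=1$, and let $\nu_1,\dots,\nu_L$ be distinct points of the upper half-plane. Then the map $\cH_\omega\to(\C^{N\times N})^L$ sending a potential to $(m(\nu_1),\dots,m(\nu_L))$ has surjective differential at $V$.
\end{lemma}

\begin{proof}
Otherwise there are matrices $\Xi_l$, not all zero, such that $\mathrm{Re}\sum_l\Tr(\Xi_l\,dm(\nu_l)[W])=0$ for all Hermitian $W$ with zero mean. By (F3), $F+F^*$ is constant, where
$$
F(x)=\sum_l\Psi(x,\nu_l)\,\Xi_l\,\Psi(x,\bar\nu_l)^*.
$$
Near $x=1$ we have $\Psi(x,z^2)=A_+e^{izx}+A_-e^{-izx}$. For nonreal $z^2$ the matrices $A_\pm$ are invertible; in case (R) this holds because $iz$ is not real. Take $z_l=\sqrt{\nu_l}$ in the first quadrant. The numbers $0,\pm z_l,\pm\bar z_l$ are distinct. The coefficient of $e^{2iz_lx}$ in $F+F^*$ is $\Xi_l$ multiplied on both sides by invertible matrices. Hence every $\Xi_l=0$, a contradiction.
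\end{proof}

\section{Uniqueness from four spectra}

\begin{lemma}\label{rat}
Let $V$ be of finite type and $\wt V\sim V$. Then $\wt V$ is of finite type, the functions $R=m/f$ and $\wt R=\wt m/f$ are rational, $R(\infty)=\wt R(\infty)=I$, and
\begin{equation}\label{curve}
\det(R(\l)-th_j)=\det(\wt R(\l)-th_j)\quad\text{for all }\l,t\text{ and }j=1,2.
\end{equation}
If $k$ is a Neumann index and $\chi'(0,\mu_k)=0$, then $m,\wt m$ are regular and vanish at $\mu_k$, and the matrices $R(\mu_k)=\dot m(\mu_k)/\dot f(\mu_k)$ and $\wt R(\mu_k)$ are positive definite.
\end{lemma}

\begin{proof}
By (F2), an eigenvalue has multiplicity $N$ exactly when the matrix in (F2) vanishes. So $\wt V$ is of finite type. The functions $\chi(0,\l)/s$ and $\chi'(0,\l)/c$ have finitely many poles and tend to $I$ on large circles. They are therefore rational, and so is $R$. The same holds for $\wt R$.

Equality of the spectra gives $\det(fR-h_j)=\det(f\wt R-h_j)$. This is a polynomial identity in $f$ with rational coefficients. Since $f$ has infinitely many poles, it is transcendental over $\C(\l)$. Thus the coefficients agree, which is \eqref{curve}.

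Finally, $\chi'(0,\mu_k)=0$ implies $\wt\chi'(0,\mu_k)=0$. Then $\chi(0,\mu_k)$ and $\wt\chi(0,\mu_k)$ are invertible, and positivity follows from (F3).
\end{proof}

Let $V$, $\wt V$ and $k$ be as in the last sentence of Lemma \ref{rat}, and let $u\in\C^N\setminus\{0\}$. We say that $\wt V$ \emph{passes the test} $(k,u)$ if there is $\wt u\in\C^N$ such that, identically in $t$,
\begin{equation}\label{test}
u^*(R(\mu_k)-th_j)^{-1}u=\wt u^*(\wt R(\mu_k)-th_j)^{-1}\wt u,\qquad j=1,2.
\end{equation}
The vector $\wt u$ must be the same for both $j$. For fixed $V$, passing a test is preserved under weak limits of $\wt V$. Indeed, $\wt R(\mu_k)$ converges to a positive definite matrix, so \eqref{test} at $t=0$ keeps $\wt u$ bounded.

The next lemma shows how splitting a multiple eigenvalue enforces a test.

\begin{lemma}\label{probe}
Let $V$ and $V_\ve$ be of finite type, with $V_\ve\to V$ along a sequence $\ve\downarrow0$. Let $k$ be a Neumann index with $\chi'(0,\mu_k)=0$ and $m_\ve(\mu_k)=\ve uu^*$. If $\wt V_\ve\sim V_\ve$ and $\wt V_\ve\to\wt V$ weakly, then $\wt V\sim V$ and $\wt V$ passes the test $(k,u)$.
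\end{lemma}

\begin{proof}
Write $\mu=\mu_k$. We already know that $\wt V\sim V$. By Lemma \ref{rat} and (F1), $m_\ve\to m$ and $\wt m_\ve\to\wt m$ uniformly near $\mu$. The point $\mu$ has multiplicity $N-1$ in the second spectrum of $V_\ve$, and hence in that of $\wt V_\ve$. So the Hermitian matrix $B_\ve=\wt m_\ve(\mu)$ has rank one.

The functions $A_\ve=(m_\ve-\ve uu^*)/f$ and $\wt A_\ve=(\wt m_\ve-B_\ve)/f$ are analytic near $\mu$, with $A_\ve(\mu)\to R(\mu)$ and $\wt A_\ve(\mu)\to\wt R(\mu)$. Since $B_\ve$ has rank one,
$$
\det(\wt R_\ve-th_j)=\det(\wt A_\ve-th_j)+f^{-1}\Tr\bigl(B_\ve\adj(\wt A_\ve-th_j)\bigr),
$$
and similarly for $R_\ve$. Apply \eqref{curve} to the pair $V_\ve,\wt V_\ve$, multiply by $f$ and let $\l\to\mu$. We obtain
$$
u^*\adj(A_\ve(\mu)-th_j)\,u=\Tr\bigl(\ve^{-1}B_\ve\adj(\wt A_\ve(\mu)-th_j)\bigr).
$$
At $t=0$ both adjugates tend to positive definite matrices. Hence the rank one matrices $\ve^{-1}B_\ve$ are nonnegative for small $\ve$ and bounded. A subsequence converges to some $\wt u\wt u^*$. Passing to the limit and dividing by the common value of \eqref{curve} at $\mu$ gives \eqref{test}.
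\end{proof}

Choose an invertible $T$ such that $T^*h_1T=I$ and $T^*h_2T$ is diagonal. By (a) its diagonal entries are distinct, and by (b) all entries of $T^*T$ are nonzero. Put $n(\l)=T^*m(\l)T$. Let $\cI(\l,V)$ be the vector formed by all the products
$$
n_{ii},\qquad n_{ij}n_{ji},\qquad n_{ij}n_{jl}n_{li}.
$$

\begin{lemma}\label{tests}
Let $V$ be of finite type. There are nonzero vectors $u_k$, defined for all large Neumann indices $k$, with the following property. If $\wt V\sim V$ passes the tests $(k,u_k)$ for all large $k$, then $\cI(\cdot,\wt V)=\cI(\cdot,V)$.
\end{lemma}

\begin{proof}
For large real $\l$ put $a_j=R^{-1/2}h_jR^{-1/2}$, $j=1,2$. These Hermitian matrices are analytic in $1/\l$ and tend to $h_j$. Let $v_i(\l)$ and $w_l(\l)$ be unit eigenvectors of $a_1$ and $a_2$, in increasing order of the eigenvalues. By (c) all entries of the matrix $U_{li}=w_l^*v_i$ are nonzero. Choose the phases so that its first row and first column are positive. Then $U$ is real-analytic in $1/\l$ near $0$, and $U_{li}(\infty)\notin\R$ for $i,l\ge2$.

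Define $\wt a_j,\wt v_i,\wt w_l,\wt U$ in the same way. Then $\wt U(\infty)=U(\infty)$. By \eqref{curve}, $\wt a_j$ and $a_j$ have the same eigenvalues.

Consider the $2N-1$ vector functions
$$
v_i\quad(1\le i\le N),\qquad v_i'=U_{1i}v_1-U_{11}v_i\quad(2\le i\le N).
$$
Assign them cyclically to the large Neumann indices. If $\xi$ is the value at $\mu_k$ of the function assigned to $k$, put $u_k=R(\mu_k)^{1/2}\xi$. With $\wt\xi=\wt R(\mu_k)^{-1/2}\wt u$, the test reads
$$
\xi^*(I-ta_j)^{-1}\xi=\wt\xi^*(I-t\wt a_j)^{-1}\wt\xi,\qquad j=1,2.
$$
The eigenvalues are simple, so this means that at $\l=\mu_k$
\begin{equation}\label{mod}
|v_p^*\xi|=|\wt v_p^*\wt\xi|,\qquad|w_l^*\xi|=|\wt w_l^*\wt\xi|\qquad\text{for all }p,l.
\end{equation}

Let $\xi=v_i$. Then $\wt\xi$ equals $\wt v_i$ up to a phase, and \eqref{mod} gives $|\wt U_{li}|=|U_{li}|$. This holds along a sequence $\l\to\infty$, so by analyticity it holds for all large $\l$. In particular $U$ and $\wt U$ have the same first row and first column.

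Let $\xi=v_i'$, so that $w_1^*\xi=0$. By \eqref{mod}, $\wt\xi$ lies in the span of $\wt v_1,\wt v_i$, is orthogonal to $\wt w_1$, and has the same norm as $\xi$. Thus $\wt\xi$ equals $\wt v_i'$ up to a phase, and
$$
|U_{1i}U_{l1}-U_{11}\wt U_{li}|=|U_{1i}U_{l1}-U_{11}U_{li}|.
$$
Hence $\mathrm{Re}\,\wt U_{li}=\mathrm{Re}\,U_{li}$, again along a sequence and therefore for all large $\l$. So $\wt U_{li}$ is $U_{li}$ or its conjugate. For $i,l\ge2$ the two have the same nonreal limit. We conclude that $\wt U=U$ for large $\l$.

The unitary matrix $\Omega$ with $\Omega v_i=\wt v_i$ therefore satisfies $\Omega w_l=\wt w_l$, and $\wt a_j=\Omega a_j\Omega^*$. For $G=R^{-1/2}\Omega^*\wt R^{1/2}$ we get
$$
G^*RG=\wt R,\qquad G^*h_jG=h_j,\quad j=1,2.
$$
So $g=T^{-1}GT$ is unitary and commutes with $T^*h_2T$. It is thus diagonal, and $\wt n=g^*ng$. This proves $\cI(\l,\wt V)=\cI(\l,V)$ for large real $\l$ outside the poles. Both sides are meromorphic, so they coincide.
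\end{proof}

\begin{proposition}\label{baire}
For all $V$ in a dense $G_\delta$ subset of $\cH_\omega$, the relation $\wt V\sim V$ implies $\cI(\cdot,\wt V)=\cI(\cdot,V)$.
\end{proposition}

\begin{proof}
Fix a nonreal $\nu$ and $\rho,\delta>0$. Let $Z$ be the set of those $V\in\cH_\omega$ for which there is $\wt V\in\cH$ with
\begin{equation}\label{bad}
\wt V\sim V,\qquad\|\wt V\|\le\rho,\qquad|\cI(\nu,\wt V)-\cI(\nu,V)|\ge\delta.
\end{equation}
Balls in $\cH$ are weakly compact, so $Z$ is closed by (F1). Countably many sets of this form cover all the exceptional potentials. It suffices to show that $Z$ has no interior.

Suppose that $Z$ contains a ball. Lemma \ref{tail} gives a family $V_\theta$ inside this ball. Let $V$ now denote its member with $\theta=0$. It is of finite type. Take the vectors $u_k$, $k\ge k_1\ge k_0$, of Lemma \ref{tests} for this $V$.

Fix $L$. Let $V_\ve=V_\theta$, where $\theta_k=-2\ve u_ku_k^*$ for Neumann indices $k\in[k_1,L]$ and $\theta_k=0$ otherwise. Then $V_\ve$ is of finite type and $V_\ve\to V$ as $\ve\downarrow0$. Since $V_\ve\in Z$, it has a partner $\wt V_\ve$ as in \eqref{bad}. Let $\wt V^L$ be a weak limit point of these partners. It satisfies \eqref{bad} with $V$. By Lemma \ref{probe} it passes the tests $(k,u_k)$ for all Neumann indices $k\in[k_1,L]$.

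A weak limit point of $\wt V^L$ as $L\to\infty$ satisfies \eqref{bad} and passes all the tests. This contradicts Lemma \ref{tests}.
\end{proof}

\begin{lemma}\label{zeros}
For all $V$ in a dense $G_\delta$ subset of $\cH_\omega$ and all distinct $i,j,l$, the functions $n_{ij}$ and $n_{il}$ have no common nonreal zero.
\end{lemma}

\begin{proof}
Let $K\subset\C\setminus\R$ be compact. The potentials with a common zero in $K$ form a closed set, and we show that it has no interior. Let $V$ vanish near $x=1$. By Lemma \ref{subm}, the symmetry of $m$ and compactness, there are Hermitian $W_1,\dots,W_q$ with zero mean such that
$$
(t,\l)\mapsto(n_{ij},n_{il})\Bigl(\l,\,V+\sum_at_aW_a\Bigr)\in\C^2
$$
is a submersion for small $t\in\R^q$ and $\l$ near $K$. Its zero set is a manifold of dimension $q+2-4$. The projection of this manifold to $\R^q$ has measure zero, which proves the claim.
\end{proof}

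\begin{proof}[\bf Proof of Theorem \ref{T4}]
Let $\mathcal G$ be the intersection of the sets in Proposition \ref{baire} and Lemma \ref{zeros}. Let $V\in\mathcal G$ and $\wt V\sim V$. By (F1), both $n/f$ and $\wt n/f$ tend to $T^*T$ as $\l\to-\infty$. So the meromorphic functions $q_{ij}=\wt n_{ij}/n_{ij}$ are well defined and tend to $1$. The equality $\cI(\cdot,\wt V)=\cI(\cdot,V)$ gives
$$
q_{ii}=1,\qquad q_{ij}q_{ji}=1,\qquad q_{ij}=q_{1j}/q_{1i}.
$$
On the real line $q_{ji}=\overline{q_{ij}}$, so $|q_{ij}|=1$ there. Thus $q_{ij}$ has no real zeros or poles.

Suppose that some $q_{ij}$ has a zero or a pole at a nonreal point $\nu$. Then the orders of $q_{11},\dots,q_{1N}$ at $\nu$ are not all equal. Let $P$ be the set of indices where this order is largest. For $i\in P$ and $j\notin P$ the function $q_{ij}$ has a pole at $\nu$. Since $\wt n$ is regular at $\nu$, we get $n_{ij}(\nu)=0$, and hence also $n_{ji}(\bar\nu)=0$. As $N\ge3$, either $P$ or its complement has at least two elements. So two off-diagonal entries in one row of $n$ vanish at $\nu$ or at $\bar\nu$. This contradicts Lemma \ref{zeros}.

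Hence each $q_{ij}$ is entire and has no zeros. It is a quotient of entire functions of order $\le\frac12$, so it is constant and equals $1$. Therefore $\wt m=m$, and $\wt V=V$ by (F4).
\end{proof}

\section{Isospectral flows for three spectra}

Write \eqref{eq} as a first order system for $\binom\psi{\psi'}$. Its fundamental matrix $Y$ satisfies
$$
Y'=\cA(\l)Y,\qquad Y(0,\l)=I_{2N},\qquad\cA(\l)=\begin{pmatrix}0&I\\V-\l&0\end{pmatrix}.
$$
Put $J=\left(\begin{smallmatrix}0&-I\\I&0\end{smallmatrix}\right)$. A self-adjoint condition at one end is an $N$-dimensional subspace $\Lambda\subset\C^{2N}$ with $J\Lambda=\Lambda^\perp$. Let $\Lambda_1,\Lambda_2,\Lambda_3$ be the left conditions and $\Lambda_0$ the right one. For nonreal $\l$, the subspace $\Lambda(\l)=Y(1,\l)^{-1}\Lambda_0$ is the graph of $m(\l)$.

Fix $q=2N^2+1$ distinct points $\zeta_a$ of the upper half-plane. For $2N\times2N$ matrices $X_1,\dots,X_q$ put
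$$
X_a(x)=Y(x,\zeta_a)X_aY(x,\zeta_a)^{-1},
$$
and let $F(x)$ be the upper right $N\times N$ block of $\sum_aX_a(x)$. Let $\mathcal S(V)$ be the linear space of those tuples $(X_a)$ for which each $X_a$ leaves $\Lambda_1,\Lambda_2,\Lambda_3,\Lambda(\zeta_a)$ invariant and $F(0)=F(1)=0$.

\begin{lemma}\label{flow}
(i) If $N\ge2$, then $\mathcal S(V)$ contains a tuple in which not all $X_a$ are scalar.

\noindent(ii) Let $(X_a)\in\mathcal S(V)$ and $W=-2F'$. Then $W$ has zero mean, and the derivatives of $\Delta_1,\Delta_2,\Delta_3$ in the directions $W$ and $W^*$ vanish for all $\l$.

\noindent(iii) If $W=0$, then $\sum_aX_a/(\l-\zeta_a)$ leaves $\Lambda(\l)$ invariant for all $\l\ne\zeta_a$.
\end{lemma}

\begin{proof}
(i) In a suitable basis, four generic $N$-dimensional subspaces of $\C^{2N}$ are $\C^N\oplus0$, $0\oplus\C^N$, the graph of $I$ and the graph of a diagonal matrix. All matrices $\diag(D,D)$ with diagonal $D$ leave them invariant. By upper semicontinuity, the matrices preserving \emph{any} four $N$-dimensional subspaces form a space of dimension at least $N$. Hence $\dim\mathcal S(V)\ge qN-2N^2>q$, while the scalar tuples have dimension $q$.

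(ii) The mean of $W$ is $-2(F(1)-F(0))=0$. Put
$$
B(x,\l)=\sum_a\frac{X_a(x)}{\l-\zeta_a}-\begin{pmatrix}0&0\\F(x)&0\end{pmatrix}.
$$
From $X_a'=[\cA(\zeta_a),X_a]$ a direct computation gives $B'-[\cA(\l),B]=\left(\begin{smallmatrix}0&0\\W&0\end{smallmatrix}\right)$. So the derivative of $Y(1,\l)$ in the direction $W$ is $B(1,\l)Y(1,\l)-Y(1,\l)B(0,\l)$, and
\begin{equation}\label{var}
d(Y^{-1})[W]=B(0,\l)Y^{-1}-Y^{-1}B(1,\l),\qquad Y=Y(1,\l).
\end{equation}
We have $\Delta_j=\det(\ell_jY^{-1}\iota)$, where $\ker\ell_j=\Lambda_j$ and the columns of $\iota$ span $\Lambda_0$. The matrix $B(0,\l)$ preserves $\Lambda_j$, and $B(1,\l)$ preserves $\Lambda_0$. Thus $\ell_jB(0,\l)=\beta_j\ell_j$ and $B(1,\l)\iota=\iota\beta_0$ with rational matrices $\beta_j(\l)$, $\beta_0(\l)$. Therefore
$$
d\Delta_j[W]=\Tr(\beta_j-\beta_0)\,\Delta_j.
$$
The factor $\Tr(\beta_j-\beta_0)$ vanishes at infinity and can have poles only at the $\zeta_a$. Since $\Delta_j(\zeta_a)\ne0$ and the left side is entire, this factor is zero.

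The function $W^*$ arises in the same way from the points $\bar\zeta_a$ and the matrices $JX_a(x)^*J$. These matrices preserve the same boundary subspaces at $x=0$ and $x=1$, so the same proof applies.

(iii) If $W=0$, then \eqref{var} gives $B(0,\l)Y^{-1}\iota=Y^{-1}\iota\beta_0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Let $\mathcal B$ be the space of all functions $B(\l)=\sum_aX_a/(\l-\zeta_a)$. We first show that, for $V$ in an open dense set, only scalar-valued $B\in\mathcal B$ preserve $\Lambda(\l)$ for all $\l$.

Take $L=q\dim\mathcal B$ further points $\nu_l$ of the upper half-plane, arranged in groups of $q$. If $B$ is not scalar-valued, then it is nonscalar at some point of each group. A nonscalar matrix fails to preserve the graph of some $N\times N$ matrix. Going through the groups one at a time, and lowering the dimension at each step, we find matrices $m_1,\dots,m_L$ such that only scalar-valued $B$ preserve the graph of $m_l$ at $\nu_l$ for every $l$. This is a maximal rank condition, so it holds for an open dense set of tuples $(m_l)$. By Lemma \ref{subm}, the potentials for which $(m(\nu_l))$ is such a tuple form an open dense set.

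The space $\mathcal S(V)$ is the kernel of a linear map depending smoothly on $V$. Its dimension is thus locally constant on another open dense set. Let $V$ belong to both sets. By Lemma \ref{flow}(i), $\mathcal S$ has a smooth nonscalar section near $V$. It defines a smooth $L^2$-valued function $W$, and $W(V)\ne0$ by Lemma \ref{flow}(iii). At least one of $W+W^*$ and $i(W-W^*)$ is then a smooth vector field on a neighbourhood of $V$ in $\cH_\omega$ that does not vanish at $V$. By Lemma \ref{flow}(ii), its integral curve through $V$ preserves $\Delta_1,\Delta_2,\Delta_3$.
\end{proof}

\section{Stability}

In this section $|\cdot|$ is the Hilbert--Schmidt norm on matrices. The following fact is familiar from quantum tomography.

\begin{lemma}\label{bases}
There are orthonormal bases $\mathcal E_0,\dots,\mathcal E_N$ of $\C^N$ whose rank one projectors span $\C^{N\times N}$.
\end{lemma}

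\begin{proof}
Let $\mathcal E_0$ be the standard basis. For $1\le j\le N$, let $\mathcal E_j$ consist of the vectors $N^{-1/2}(e^{i\theta_{j,l}+2\pi ilp/N})_{l\in\Z_N}$, $p\in\Z_N$. If a matrix $X$ has zero diagonal in $\mathcal E_j$, then
$$
\sum_lX_{l,l+t}\,e^{i(\theta_{j,l+t}-\theta_{j,l})}=0\qquad\text{for each }t\in\Z_N.
$$
For $t\ne0$ the $N$ characters $\theta\mapsto e^{i(\theta_{l+t}-\theta_l)}$ are distinct, hence linearly independent. For generic $\theta_{j,l}$ these equations therefore force $X$ to be diagonal. If its diagonal in $\mathcal E_0$ also vanishes, then $X=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{TS}(i)]
Let $s_1,\dots,s_{2N}$ consist of $N$, then $N-1$ copies of $N-1$, then $N-1$ copies of $1$, and finally $0$. The numbers $N-s_j$ form the same list, and $\sum s_j=N^2$. Choose orthonormal bases $(v_{j,p})_{p=1}^N$, $1\le j\le2N$, such that each of the families
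$$
\{v_{j,p}v_{j,p}^*:p\le s_j\},\qquad\{v_{j,p}v_{j,p}^*:p>s_j\}
$$
is a basis of $\C^{N\times N}$. Either requirement alone can be met by Lemma \ref{bases}: use all of $\mathcal E_0$, use $N-1$ vectors from each of $\mathcal E_1,\dots,\mathcal E_{N-1}$, and use $N-1$ vectors of $\mathcal E_N$ one at a time. Each requirement is the nonvanishing of a real-analytic function on the connected manifold $U(N)^{2N}$. So both can be met at once.

Let $t>0$ be small. In terms of $\psi_p=v_{j,p}^*\psi$, the $j$-th boundary condition is
$$
\psi_p'(0)=tp\,\psi_p(0),\qquad\psi_p'(1)=0\ \ (p\le s_j),\qquad\psi_p(1)=0\ \ (p>s_j).
$$
For $V=0$ the $p$-th channel has eigenvalues $\mu_k+2tp+O(t^2)$, $k\ge1$. Here $k$ is even if $p\le s_j$ and odd otherwise. They are simple and at distance at least $t$ from the rest of the spectrum.

Let $\|V\|_\infty\le\ve=t^2$. These eigenvalues then move by at most $t^2$, and their normalized eigenfunctions move by $O(t)$ in $L^2$. The Volterra equation gives, uniformly in $x$ and $k$,
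$$
\psi(x)=\sqrt2\,w\cos(\pi kx/2)+O(t/k),\qquad w=v_{j,p}+O(t).
$$
Put $W=\wt V-V$ and $W_k=\int_0^1W(1+\cos\pi kx)\,dx$. For corresponding eigenpairs of $V$ and $\wt V$,
$$
(\wt\l-\l)\langle\wt\psi,\psi\rangle=\langle\wt\psi,W\psi\rangle=\wt w^*W_kw+O(t\|W\|/k).
$$
For each $k$ there are $N^2$ such identities. The functionals $X\mapsto\wt w^*Xw$ in them are $O(t)$-close to a fixed basis of the dual space. Hence
$$
|W_k|\le C(d_k+t\|W\|/k),\qquad\sum_kd_k^2\le d(V,\wt V)^2,
$$
with $C$ independent of $t$. If $d(V,\wt V)<\infty$, then $W_k\to0$, so $W$ has zero mean. Parseval's identity now gives $\|W\|^2\le C'(d(V,\wt V)^2+t^2\|W\|^2)$. It remains to fix $t$ small.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{TS}(ii)]
We use a finite rank Gelfand--Levitan transform, as in \cite{CK1}. Put
$$
\Phi(x)=\bigl(\sin(\pi lx/2)I\bigr)_{l=1}^M,\qquad K=\diag(\mu_lI)_{l=1}^M,\qquad S(x)=\int_0^x\Phi^*\Phi,
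$$
where $\Phi$ is an $N\times NM$ matrix. Let $Q=\diag(Q_1,\dots,Q_M)$ have Hermitian blocks with $\sum|Q_l|^2=\varrho^2$, where $\varrho=M^{-\sigma-5}$. These $Q$ form a sphere in $\R^{N^2M}$. Define
$$
G=\Phi Q(I+SQ)^{-1},\qquad V_Q=-2(G\Phi^*)'=V_Q^*.
$$
Then $\|V_Q\|_{C^\sigma}=O(\varrho M^{\sigma+2})=O(M^{-3})$, and uniformly in $x$
$$
V_Q=-\pi\sum_llQ_l\sin\pi lx+O(\varrho^2M^3).
$$
Hence $\|V_Q-V_{-Q}\|_{L^2}\ge\varrho$ for large $M$.

Differentiate $G(I+SQ)=\Phi Q$ twice and use $\Phi^*\Phi'-\Phi'^*\Phi=KS-SK$. This gives $-G''+V_QG=GK$. It follows that if $-y''=\l y$, then
$$
y-G(\l-K)^{-1}(\Phi'^*y-\Phi^*y')
$$
solves \eqref{eq} with $V=V_Q$. The fundamental matrices therefore satisfy
$$
Y_Q(1,\l)=P(1,\l)Y_0(1,\l)P(0,\l)^{-1},\qquad P(x,\l)=P_\infty(x)+\sum_{l=1}^M\frac{P_l(x)}{\l-\mu_l}.
$$
Here $|P_\infty|+\sum|P_l|=O(1)$. The matrix $P(0,\l)$ is block lower triangular with identity diagonal blocks, so $P(0,\l)^{-1}=2I-P(0,\l)$.

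Let $\alpha=1/(100N)$, $L=\lceil\alpha M\rceil$ and $n_*=\lceil(1+2\alpha)NM/2\rceil$. Associate with $Q$ the first $n_*$ eigenvalues of each of the $r$ problems, and the matrices $P_\infty(x)$ and $\sum_l\mu_l^pP_l(x)$ for $0\le p<L$, $x=0,1$. These are at most $(2N-1)n_*+16N^2(L+1)$ real numbers, which is less than $N^2M$ for large $M$. By the Borsuk--Ulam theorem they coincide for some pair $Q,-Q$. Put $V=V_Q$ and $\wt V=V_{-Q}$. Expanding $P$ at infinity, we get
\begin{equation}\label{far}
|Y_Q(1,\l)-Y_{-Q}(1,\l)|\le C\l^{1/2}(\mu_M/\l)^L\qquad\text{for }\l\ge(1+\alpha)^2\mu_M.
\end{equation}

It remains to compare the eigenvalues with $n>n_*$. Fix one boundary condition. For $V=0$ its counting function differs from the Dirichlet one by at most $2N$. So for large $M$ a unit interval contains at most $5N$ eigenvalues of $V$, and $\l_n\asymp n^2$, $\l_n\ge(1+\alpha)^2\mu_M$ for $n>n_*-5N$.

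Let $\psi$ be a normalized eigenfunction of $V$ with such an eigenvalue $\l$. Solve the equation for $\wt V$ with the same $\l$ and the same data at $x=0$. Correct this solution by a cubic polynomial so that its data at both ends equal those of $\psi$. The resulting function $\phi$ satisfies the boundary condition. By variation of constants and \eqref{far},
$$
\|\phi-\psi\|=O(M^{-2}),\qquad\|-\phi''+(\wt V-\l)\phi\|\le C\tau(\l),\qquad\tau(\l)=\l^2(\mu_M/\l)^L.
$$

Given $n>n_*$, take the largest $n'\le n$ with $\l_{n'}-\l_{n'-1}>1/(5N)$. Then $n-n'<5N$ and $\l_n-\l_{n'}\le1$. The functions $\phi_{n'},\dots,\phi_n$ are almost orthonormal. With $\tau=\tau(\l_n)$, they lie within $O(\sqrt\tau)$ of the spectral subspace of $\wt V$ for the interval $[\l_{n'}-\sqrt\tau,\l_n+\sqrt\tau]$. So this interval contains at least $n-n'+1$ eigenvalues of $\wt V$. Moreover,
$$
\wt\l_{n'-1}\le\l_{n'-1}+O(M^{-3})<\l_{n'}-\sqrt\tau.
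$$
Hence $\wt\l_n\le\l_n+\sqrt\tau$. The same argument applies with $V$ and $\wt V$ interchanged. Thus $|\l_n-\wt\l_n|^2\le C\tau(\l_n)$. Summing over $n>n_*$ and over the $r$ problems gives $d(V,\wt V)\le e^{-\gamma M}$ for some $\gamma>0$ and all large $M$.
\end{proof}

\end{document}
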